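\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ty}{\mathsf{T}_{\mathbf{y}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
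\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large A short proof of the a priori bounds for\\ singular stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tempelmayr and Weber showed that solutions of porous media equations with multiplicative noise of regularity $\alpha-2$, $\alpha\in(2/3,1)$, have regularity $\alpha$ in $L^1$ and are modelled on the linear stochastic heat equation. We give a short and self-contained proof of both results.

A single Riemann sum estimate for the singular part of the kinetic formulation yields the energy inequality and, by duality, the Schauder estimate. The energy also controls the small velocities, which makes real interpolation unnecessary. The argument covers a larger range of exponents and arbitrary time intervals.

\medskip\noindent\textbf{MSC 2020:} 60H17, 35K65, 60L30, 35B45.
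\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the renormalized equation
\begin{equation}\label{eq:spm}
\partial_t u-\nabla\cdot(a(u)\nabla u)=\sigma(u)\xi-\sigma'(u)\sigma(u)C^{a(u)}
\quad\text{on }(0,T)\times\T^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
The diffusivity may be as small as $|u|^{M-1}$, and $\xi$ approximates a distribution of parabolic regularity $\alpha-2$ with $\alpha\in(2/3,1)$. The equation is therefore degenerate and singular at once. Tempelmayr and Weber \cite{TW25} proved bounds on $u$ that survive the removal of all regularizations. We prove their two theorems by a much shorter argument, which quotes no result from \cite{TW25} or from the theory of regularity structures.

The hypotheses are those of \cite{TW25}. Each has a qualitative part, which never enters a constant, and a quantitative part. We use one constant $C$ for all of them.

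\begin{assumption}[Nonlinearities]\label{ass:nl}
(i) We have $a,\sigma\in C^2(\R)$ and $\inf a>0$.

(ii) The function $\sigma$ vanishes outside $[-C,C]$. There are $M>1$ and $N\ge M+1$ such that for $v\neq0$
\[
|v|^{M-1}\le Ca(v),\qquad |a^{(j)}(v)|\le C|v|^{M-1-j}\ \ (j=1,2),\qquad
|\sigma^{(j)}(v)|\le C|v|^{N-j}\ \ (j=0,1,2).
\]
\end{assumption}

Space-time points are written $\x=(t,x)$, $\y=(s,y)$, $\z=(r,z)$, and $\|\y\|=(|s|+|y|^2)^{1/2}$. Functions on $\T^d$ are viewed as periodic functions on $\R^d$. For $b>0$ let $X^b$ solve
\[
(\partial_t-b\Delta)X^b=\xi,\qquad X^b(0,\cdot)=0 .
\]
Let $\mathcal B$ consist of the smooth functions supported in $\{\|\y\|\le1\}$ whose partial derivatives of order at most two are bounded by one. Put $\varphi_\x^\lambda(\z)=\lambda^{-d-2}\varphi(\frac{r-t}{\lambda^2},\frac{z-x}{\lambda})$.

\begin{assumption}[Noise]\label{ass:noise}
(i) The noise $\xi$ is smooth. The counterterm $C^b$ is continuous, and so are two further counterterms $C_1^b(t)$, $C_2^b(t)$ and their $b$-derivatives.

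(ii) There is $\eps\in(0,\alpha)$ such that
\begin{equation}\label{eq:model}
\begin{aligned}
|\partial_b^j(X^b(\z)-X^b(\x))|&\le C\|\z-\x\|^\alpha\,b^{-1-\eps-j},\\
|\langle\xi,\varphi_\x^\lambda\rangle|&\le C\lambda^{\alpha-2},\\
\big|\big\langle\partial_b^j\big((X^b-X^b(\x))\xi-C_1^b\big),\varphi_\x^\lambda\big\rangle\big|&\le C\lambda^{2\alpha-2}\,b^{-1-\eps-j},\\
\big|\big\langle\partial_b^j\big(|\nabla X^b|^2-C_2^b\big),\varphi_\x^\lambda\big\rangle\big|&\le C\lambda^{2\alpha-2}\,b^{-2-2\eps-j}
\end{aligned}
\end{equation}
for $j=0,1$, $b\in a(\supp\sigma)$, $\x,\z\in[0,T]\times\R^d$, $\lambda\in(0,1)$, and all $\varphi\in\mathcal B$ for which $\varphi^\lambda_\x$ is supported in $(0,T)\times\R^d$. Moreover,
\begin{equation}\label{eq:ct}
\int_0^Tdt\,\sup_{v\ne0}\Big(\big|(\sigma'\sigma)(v)\big(C^{a(v)}-C_1^{a(v)}(t)\big)\big|
+\Big|\frac{\sigma^2(v)}{v}\big(C_1^{a(v)}(t)-a(v)C_2^{a(v)}(t)\big)\Big|\Big)\le C .
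\end{equation}
\end{assumption}

By periodicity it suffices to know \eqref{eq:model} for $\x,\z$ in one compact set. In \cite{TW25} the exponent $\eps$ is arbitrarily small, and the continuity of the counterterms is tacit.

\begin{assumption}[Initial condition]\label{ass:init}
(i) The function $u_0$ is smooth. (ii) For some $p>1$ we have $\|u_0\|_{L^p(\T^d)}\le C$.
\end{assumption}

Let $Q=[0,T]\times\T^d$ and $D_\y=\{\x\in Q:\x+\y\in Q\}$.

\begin{theorem}[Regularity]\label{thm:reg}
Let $\alpha\in(2/3,1)$ and $T>0$. Suppose that Assumptions~\ref{ass:nl}--\ref{ass:init} hold with
\begin{equation}\label{eq:betastar}
\beta_*:=\min\Big\{\frac2M,\ \frac{2\alpha}{1+(M-1)\eps}\Big\}>2-\alpha ,
\end{equation}
and let $u\in C^{1,2}(Q)$ be the classical solution of \eqref{eq:spm}. Then for every $\y\in\R^{1+d}$
\[
\int_{D_\y}d\x\,|u(\x+\y)-u(\x)|\lesssim\|\y\|^\alpha .
\]
The constant depends only on $d$, $C$, $T$ and the exponents $\alpha,\eps,M,N,p$.
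\end{theorem}

\begin{theorem}[Modelledness]\label{thm:mod}
In the setting of Theorem~\ref{thm:reg} let $\beta\in(2-\alpha,\beta_*)$, and put $\nu(\x)=\nabla u(\x)-\sigma(u(\x))\nabla X^b(\x)|_{b=a(u(\x))}$. Then for every $\y\in\R^{1+d}$
\[
\int_{D_\y}d\x\,\Big|u(\x+\y)-u(\x)-\sigma(u(\x))\big(X^b(\x+\y)-X^b(\x)\big)\big|_{b=a(u(\x))}-\nu(\x)\cdot y\Big|\lesssim\|\y\|^\beta .
\]
The constant depends only on $\beta$ and the quantities listed in Theorem~\ref{thm:reg}.
\end{theorem}

\begin{remark}[Comparison with \cite{TW25}]
Theorems~1.4 and~1.5 of \cite{TW25} give these bounds for small $T$ and $\|\y\|$, under the conditions
\[
M<1+\frac{3\alpha-2}{\alpha(2-\alpha)},\qquad 2-\alpha<\beta<\frac{2\alpha}{1+(M-1)\alpha}.
\]
The first condition says that the range in the second is not empty. Since $\eps<\alpha<1$, we have $\beta_*>2\alpha/(1+(M-1)\alpha)$, so both results are contained in the theorems above. For small $\eps$, condition \eqref{eq:betastar} reads $M<2/(2-\alpha)$. At $\alpha=3/4$, for example, it allows $M<8/5$ in place of $M<19/15$. The assumptions are checked in \cite[Section~1.2]{TW25} for the regularized porous medium equation, driven by white noise on $\T^2$ or by noise that is white in time and coloured in space.
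\end{remark}

\subsection{Strategy of the proof}

\noindent\textbf{Kinetic formulation.}
Testing \eqref{eq:spm} with $F(\z,u(\z))$, where $F=F(\z,v)$ depends on an additional variable $v$ called the velocity, produces the expression
\[
\int F\,(\sigma\xi-\sigma'\sigma C^{a})-\partial_vF\,a|\nabla u|^2 .
\]
As in \cite{TW25}, we insert $\nabla u=\sigma\nabla X+\nu$. This splits the expression into a dissipation $\int\partial_vF\,a|\nu|^2$, a term controlled by \eqref{eq:ct}, and a singular part $\cS(F)$ in which every product carries its counterterm.

\medskip\noindent\textbf{One reconstruction estimate.}
We estimate $\cS(F)$ once, for general $F$, by comparing Riemann sums at successive scales (Proposition~\ref{prop:rec}). For $F\approx|v|^{p-2}v$ this gives the energy inequality. When $F$ is a dyadic piece of the heat kernel convolved with a bounded function, it gives the Schauder estimate by duality. This replaces the integration lemmas of \cite[Section~3]{TW25}, the Besov reconstruction theorem, the dyadic decomposition in the diffusivity, and the separate coherence computations for the forcing, the kinetic measure and the energy. The balance between $a$ and $\sigma$ reduces to the rule that a $v$-derivative costs a factor $|v|^{-1}$.

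\medskip\noindent\textbf{Small velocities without interpolation.}
In \cite{TW25} the contribution of small velocities is estimated without its gradient term. It is then recombined with the large velocities by real interpolation of base point dependent seminorms. We keep the gradient term. The weight in the energy $\int|u|^{p-2}a(u)|\nu|^2$ is large near $u=0$, so $\nu$ is small on $\{|u|\le\rho\}$, by the amount required. It remains only to choose $\rho$ as a power of $\|\y\|$.

\medskip\noindent\textbf{Linear buckling.}
All estimates are at most linear in one quantity, the sum of the modelledness seminorm and the energy. The small factor needed to absorb it comes from a small length scale, so $T$ is arbitrary. No chain rule for modelled distributions is needed.

\subsection{Related literature}

The closest work is \cite{TW25}. From it we take the setting, the cancellation between the counterterms, the form of the local expansions, the energy inequality for $\nu$, and the plan of closing the estimate by buckling. The kinetic formulation goes back to \cite{LPT94}. Splitting by the size of the velocity was applied to porous media equations in \cite{TT07,Ges21,GST20}. The exponent $2/M$ and the use of singular moments of the dissipation appear in \cite{Ges21}, and we use the mild kinetic formulation as in \cite{BGW22}.

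Proposition~\ref{prop:rec} is an instance of Hairer's reconstruction principle \cite{Hai14}; see \cite{CZ20} for germs and \cite{HL17,BL23} for Besov versions. Its telescoping argument is the familiar one behind the sewing lemma \cite{Gub04,FdLP06}. The splitting of a kernel into near and far field, and the recovery of the regularity of $\nu$ from three points, are standard as well \cite{Hai14,OSSW25}. Models depending on the diffusivity were developed for non-degenerate equations in \cite{OW19,FG19,GH19}. For global bounds in the semilinear case see \cite{CdLFW,ES26}, and for weak solutions of porous media equations with space-time white noise see \cite{DGG21}.

\subsection{Notation}

We write $\Sigma=\supp\sigma$, $m=M-1$ and $\kappa=m(1-\eps)$. Note that $0<m<1$ by \eqref{eq:betastar}. Fix $2-\alpha<\beta<\bar\beta<\beta_*$. Since $\bar\beta M<2$, we may lower $p>1$ so that
\begin{equation}\label{eq:p}
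\bar\beta(p+m)<2,\qquad\text{and in particular}\qquad p+m<2 .
\end{equation}
Constants in $\lesssim$ depend on the quantities listed in Theorem~\ref{thm:mod}.

For functions of $(\z,v)$, a prime denotes $\partial_v$, and space-time derivatives are taken at fixed $v$. A space-time multi-index $k$ has order $|k|$ and parabolic order $|k|_{\mathfrak s}=2k_0+k_1+\dots+k_d$. Spatial integrals over the torus are means over a period cell. The pairing $\langle\cdot,\cdot\rangle$ is the Lebesgue integral over $\Qh=[0,T]\times\R^d$. If $H(\x,\z)$ is invariant under shifting both points by the same period, then
\begin{equation}\label{eq:fubini}
\int_Qd\x\int_{\Qh}d\z\,H=\int_Qd\z\int_{\Qh}d\x\,H=\int_{\R^{1+d}}d\y\int_{D_\y}d\x\,H(\x,\x+\y).
\end{equation}

\section{Reduction to three estimates}

\subsection{Normalization}

Let $Z(\z,v)=\sigma(v)X^{a(v)}(\z)$, so that $(\partial_t-a(v)\Delta)Z=\sigma(v)\xi$ with zero initial value. Let $c(v)=C^{a(v)}$, $c_1(r,v)=C_1^{a(v)}(r)$ and $c_2(r,v)=a(v)C_2^{a(v)}(r)$. The renormalized products are
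\[
Y_\x(\z,v)=\big(Z(\z,v)-Z(\x,v)\big)\xi(\z)-\sigma(v)c_1(r,v),\qquad W=a|\nabla Z|^2-\sigma^2c_2 .
\]
We have $\nu(\x)=\nabla u(\x)-\nabla Z(\x,u(\x))$. The local expansion of $u$ and its remainder are
\[
P_\x(\z)=Z(\z,u(\x))-Z(\x,u(\x))+\nu(\x)\cdot(z-x),\qquad U_\x(\z)=u(\z)-u(\x)-P_\x(\z).
\]

Assumption~\ref{ass:nl} does not bound $a(0)$ from above, so we rescale space. Let $L^2=\max\{1,\max_{[-C,C]}a\}$. Compose $u,u_0,\xi,Z$ with $x\mapsto Lx$, replace $a$ by $a/L^2$, and keep $\sigma,c,c_1,c_2$. The equations for $u$ and $Z$ retain their form, and $Y,W,P,U$ are composed with the same map. An increment $(s,y)$ becomes the shorter increment $(s,y/L)$. It therefore suffices to prove the theorems in the new variables, which we use from now on. The period is now $1/L$; no constant will depend on it.

The original diffusivity satisfies $|a(v)-a(0)|\lesssim|v|^m\lesssim a(v)$. Hence $L^2\lesssim1+a(0)$ and $a(v)\gtrsim a(0)+|v|^m$. After rescaling we obtain, for $j=0,1,2$,
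\begin{equation}\label{eq:coeff}
a\gtrsim\min\{1,|v|^m\},\qquad |v|^j|a^{(j)}|\lesssim a,\qquad a\le1\text{ on }\Sigma,\qquad |v|^j|\sigma^{(j)}|\lesssim|v|^{m+2}.
\end{equation}

We call $\psi$ a \emph{bump at $\x\in\Qh$ of scale $\lambda\le\sqrt T$} if there is an interval $I\subset[0,T]\cap[t-\lambda^2,t+\lambda^2]$ such that $\psi$ vanishes outside $I\times B_\lambda(x)$, is smooth on $I\times\R^d$, and satisfies $|\partial^k\psi|\lesssim\lambda^{-d-2-|k|_{\mathfrak s}}$ there for $|k|\le2$. Thus a bump may jump at the endpoints of $I$.

\begin{lemma}[Model bounds]\label{lem:model}
Let $\psi$ be a bump at $\x$ of scale $\lambda$. For $v\ne0$, $j=0,1$ and $\z\in\Qh$,
\begin{gather*}
|\partial_v^j(Z(\z,v)-Z(\x,v))|\lesssim|v|^{1-j}\|\z-\x\|^\alpha,\\
|\langle\xi,\psi\rangle|\lesssim\lambda^{\alpha-2},\qquad
|\langle\partial_v^jY_\x,\psi\rangle|\lesssim|v|^{1-j}\lambda^{2\alpha-2},\\
|\langle\partial_v^jW,\psi\rangle|\lesssim|v|^{2+\kappa-j}\lambda^{2\alpha-2},\qquad
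|\langle\partial_v^j(a\nabla Z),\psi\rangle|\lesssim|v|^{2+\kappa-j}\lambda^{\alpha-1}.
\end{gather*}
\end{lemma}

This restates \eqref{eq:model}, and is checked in Appendix~\ref{app}. Since $Z,Y,W$ vanish for $v\notin\Sigma$, we have in particular
\begin{equation}\label{eq:P}
|P_\x(\x+\y)|\lesssim\min\{1,|u(\x)|\}\,\|\y\|^\alpha+|\nu(\x)|\,\|\y\| .
\end{equation}

\subsection{The controlling quantity}

Define
\[
[U]=\sup_{\y\ne0}\|\y\|^{-\beta}\int_{D_\y}d\x\,|U_\x(\x+\y)|,\qquad
\cE=\int_Q|u|^p+|u|^{p-2}a(u)|\nu|^2,\qquad \cN=1+[U]+\cE .
\]
On $\{u=0\}$ we have $\nu=\nabla u=0$ almost everywhere, and the integrand of $\cE$ is read as zero. The seminorm $[U]$ is finite because $1<\beta<2$ and because $u$ and $Z(\cdot,v)$ belong to $C^{1,2}$, uniformly in $v$. Our goal is $\cN\lesssim1$.

\begin{lemma}[Increments]\label{lem:inc}
We have
\begin{align}
\int_Q|u|+|\nu|+\1_\Sigma(u)|\nu|^2&\lesssim1+\cE,\label{eq:L1}\\
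\int_{D_\y}d\x\,|u(\x+\y)-u(\x)|&\lesssim\|\y\|^\alpha\cN&&\text{for all }\y,\label{eq:uinc}\\
\int_{D_\y}d\x\,|\nu(\x+\y)-\nu(\x)|&\lesssim\|\y\|^{\beta-1}\cN&&\text{for }\|\y\|\le2\sqrt T.\label{eq:nuinc}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:p} and \eqref{eq:coeff}, $\1_\Sigma(v)\lesssim|v|^{p-2}a(v)$ and $|v|^{2-p}/a(v)\lesssim1+|v|^p$. Together with $|\nu|\le|u|^{p-2}a(u)|\nu|^2+|u|^{2-p}/a(u)$, this gives \eqref{eq:L1}.

For $\|\y\|\ge1$, \eqref{eq:uinc} follows from \eqref{eq:L1}. For $\|\y\|\le1$, write the increment as $U+P$ and use \eqref{eq:P} and \eqref{eq:L1}.

For \eqref{eq:nuinc} let $\ell=\|\y\|$, $\xb=\x+\y$ and $\z=\xb+(0,\ell e_i)$. Then
\[
\ell\big(\nu_i(\xb)-\nu_i(\x)\big)=U_\x(\z)-U_\x(\xb)-U_{\xb}(\z)-\big[Z(\z,v)-Z(\xb,v)\big]_{v=u(\x)}^{v=u(\xb)} .
\]
By Lemma~\ref{lem:model} the last term is $O(\ell^\alpha|u(\xb)-u(\x)|)$. Integration over $D_\y$ gives the bound $\ell^\beta[U]+\ell^{2\alpha}\cN\lesssim\ell^\beta\cN$.
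\end{proof}

\subsection{Small velocities, large velocities, and energy}

For $\rho\in(0,1]$ let $\omega(v)=\omega_1(v/\rho)$, where $\omega_1\colon\R\to[0,1]$ is a fixed smooth function that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. Put
\[
u^>=\int_0^udv\,\omega(v),\qquad U^>_\x(\z)=u^>(\z)-u^>(\x)-\omega(u(\x))P_\x(\z),\qquad U^<=U-U^> .
\]

\begin{proposition}[Small velocities]\label{prop:small}
For $\ell=\|\y\|\le1$,
\[
\int_{D_\y}d\x\,|U_\x^<(\x+\y)|\lesssim\rho+\ell^2\rho^{1-p-m}\cE .
\]
\end{proposition}

\begin{proof}
We have $|u-u^>|\le2\rho$, and $1-\omega(u)$ vanishes unless $|u|\le2\rho$. Hence \eqref{eq:P} gives
\[
|U^<_\x(\x+\y)|\lesssim\rho+\1_{|u(\x)|\le2\rho}\,\ell|\nu(\x)|\lesssim\rho+\1_{|u(\x)|\le2\rho}\,\ell^2\rho^{-1}|\nu(\x)|^2 .
\]
For $0<|v|\le2\rho$ we have $|v|^{p-2}a(v)\gtrsim\rho^{p+m-2}$ by \eqref{eq:p} and \eqref{eq:coeff}, and the claim follows.
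\end{proof}

\begin{proposition}[Large velocities]\label{prop:large}
For $\ell=\|\y\|\le1$ and $\gamma\in(1/2,1)$, with a constant depending also on $\gamma$,
\[
\int_{D_\y}d\x\,|U_\x^>(\x+\y)|\lesssim\big(\ell^{2\gamma}\rho^{1-p-m}+\ell^{2\alpha}\rho^{-m\eps}\big)\cN .
\]
\end{proposition}

Let $\Lambda=\{2^{-n}\sqrt T:n=0,1,2,\dots\}$.

\begin{proposition}[Energy]\label{prop:energy}
The energy $\cE$ is finite, and for every $\lambda\in\Lambda$
\[
\cE\lesssim\lambda^{\alpha-2}\cN^{1/2}+\lambda^{\alpha+\beta-2}\cN .
\]
\end{proposition}

Propositions~\ref{prop:large} and~\ref{prop:energy} are derived in Section~\ref{sec:appl} from the estimate of the next section.

\section{Reconstruction with velocity dependent test functions}

\subsection{The renormalized kinetic formulation}

A \emph{test function} is a function $F(\z,v)$ that is periodic in $z$ and has continuous derivatives $\partial_v^j\partial^k_\z F$ for $j\le2$ and all $k$. Multiply \eqref{eq:spm} by $F(\z,u(\z))$ and integrate by parts in space. Since
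\[
\nabla\cdot\int_0^{u}dv\,a\nabla F=\int_0^udv\,a\Delta F+(a\nabla F)(\z,u)\cdot\nabla u
\]
has mean zero, we obtain
\begin{equation}\label{eq:kin}
\begin{aligned}
\frac{d}{dr}\int_{\T^d}dz\int_0^{u}dv\,F
&=\int_{\T^d}dz\int_0^udv\,(\partial_r+a(v)\Delta)F\\
&\quad+\int_{\T^d}dz\,\big[F(\sigma\xi-\sigma'\sigma c)-F'a|\nabla u|^2\big]_{v=u(\z)} .
\end{aligned}
\end{equation}
Define the germ
\[
\Gamma_\x(\z)=\Big[F\sigma\xi+(F\sigma)'\big(P_\x\xi-\sigma c_1\big)-F'\big(W+2a\nabla Z\cdot\nu(\x)\big)\Big](\z,v)\Big|_{v=u(\x)} .
\]
Because $\nabla u=\nabla Z+\nu$ and $P_\z(\z)=0$, the last integrand in \eqref{eq:kin} equals
\[
\Gamma_\z(\z)-F'a|\nu|^2+\big(F\sigma'\sigma(c_1-c)+F'\sigma^2(c_1-c_2)\big),\qquad v=u(\z).
\]
We write the integral of this expression over $Q$, term by term, as
\[
\cS(F)-\cD(F)+\cC(F).
\]
The functionals $\cS$ and $\cC$ involve only the values of $F$ and $F'$ at $v\in\Sigma$.

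\subsection{Riemann sums}

Fix a smooth $\zeta\ge0$ supported in the unit ball of $\R^d$ with $\int\zeta=1$. For $\lambda\in\Lambda$, divide $[0,T]$ into intervals of length $\lambda^2$, and let $I_\lambda(t)$ be the one containing $t$. Put
\[
\pi_\lambda(\x,\z)=\lambda^{-d-2}\,\1_{I_\lambda(t)}(r)\,\zeta\Big(\frac{z-x}{\lambda}\Big),\qquad\text{so that}\qquad\int_{\Qh}d\x\,\pi_\lambda(\x,\z)=1 .
\]
We shall approximate $\cS(F)$ by
\[
\cL_\lambda(F)=\int_Qd\x\,\big\langle\xi,\pi_\lambda(\x,\cdot)\,(F\sigma)(\cdot,u(\x))\big\rangle ,
\]
and we measure test functions by
\[
\|F\|_\lambda=\max_{j\le2,\ |k|\le2}\ \sup_{\z\in Q,\ v\in\Sigma}|v|^{\kappa+j}\lambda^{|k|_{\mathfrak s}}|\partial_v^j\partial_\z^kF(\z,v)| .
\]

\begin{proposition}[Reconstruction]\label{prop:rec}
For $\lambda\in\Lambda$ we have $|\cL_\lambda(F)|\lesssim\lambda^{\alpha-2}\|F\|_\lambda$ and
\[
|\cS(F)-\cL_\lambda(F)|\lesssim\big(\lambda^{2\alpha-2}\cN^{1/2}+\lambda^{\alpha+\beta-2}\cN\big)\|F\|_\lambda .
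\]
\end{proposition}

\begin{proof}
We may assume $\|F\|_\lambda\le1$. Then also $\|F\|_\mu\le1$ for $\mu\le\lambda$.

\textbf{Step 1 \textnormal{(testing the germ)}.}
Let $\psi$ be a bump at $\xb$ of scale $\lambda$. Consider the following functions of $v$:
\begin{align*}
g_0&=\langle\xi,\psi F\sigma\rangle,\\
g_1&=\langle Y_{\xb},\psi(F\sigma)'\rangle-\langle W,\psi F'\rangle,\\
g_2&=\langle\xi,\psi(F\sigma)'(z-\bar x)\rangle-2\langle a\nabla Z,\psi F'\rangle .
\end{align*}
They vanish outside $\Sigma$. For $v\in\Sigma$ and $j\le2$, the product $\psi|v|^{\kappa+j}\partial_v^jF$ is again a bump, and $|\sigma^{(j)}|\lesssim|v|^{2+\kappa-j}$. Lemma~\ref{lem:model} therefore gives $|g_0^{(j)}|\lesssim|v|^{2-j}\lambda^{\alpha-2}$ for $j\le2$. For $j\le1$ it gives $|g_1^{(j)}|\lesssim|v|^{1-j}\lambda^{2\alpha-2}$ and $|g_2^{(j)}|\lesssim|v|^{1-j}\lambda^{\alpha-1}$. As $\Sigma$ is bounded,
\begin{equation}\label{eq:g}
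\|g_0\|_{C^2(\R)}\lesssim\lambda^{\alpha-2},\qquad\|g_1\|_{C^1(\R)}\lesssim\lambda^{2\alpha-2},\qquad\|g_2\|_{C^1(\R)}\lesssim\lambda^{\alpha-1}.
\end{equation}
For any $\x$ and $v=u(\x)$ we have $P_\x(\z)=P_\x(\xb)+Z(\z,v)-Z(\xb,v)+\nu(\x)\cdot(z-\bar x)$. Hence
\begin{equation}\label{eq:germ}
\langle\Gamma_\x,\psi\rangle=g_0(v)+g_0'(v)P_\x(\xb)+g_1(v)+g_2(v)\cdot\nu(\x).
\end{equation}

\textbf{Step 2 \textnormal{(the Riemann sum at scale $\lambda$)}.}
Let $\cR_\lambda=\int_Qd\x\,\langle\Gamma_\x,\pi_\lambda(\x,\cdot)\rangle$. Apply \eqref{eq:germ} with $\xb=\x$ and $\psi=\pi_\lambda(\x,\cdot)$. The term $g_0$ integrates to $\cL_\lambda(F)$, which is thus $O(\lambda^{\alpha-2})$. By \eqref{eq:g}, Cauchy--Schwarz and \eqref{eq:L1},
\[
|\cR_\lambda-\cL_\lambda(F)|\lesssim\lambda^{2\alpha-2}+\lambda^{\alpha-1}\int_Q\1_\Sigma(u)|\nu|\lesssim\lambda^{2\alpha-2}\cN^{1/2}.
\]

\textbf{Step 3 \textnormal{(changing the base point)}.}
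Let $\|\xb-\x\|\le2\lambda$, and let $\psi$ be a bump of scale $\lambda$ at both points. We claim that
\begin{equation}\label{eq:coh}
|\langle\Gamma_{\xb}-\Gamma_\x,\psi\rangle|\lesssim\lambda^{\alpha-2}\big(e(\x,\xb)+e(\xb,\x)\big),
\end{equation}
where
\[
e(\x,\xb)=|U_\x(\xb)|+\lambda^\alpha|u(\xb)-u(\x)|+\lambda|\nu(\xb)-\nu(\x)|+\lambda^{2\alpha}+\lambda^2\1_\Sigma(u(\x))|\nu(\x)|^2 .
\]
If neither $u(\x)$ nor $u(\xb)$ lies in $\Sigma$, both germs vanish. By symmetry we may thus assume $u(\x)\in\Sigma$. Write $v,\nu$ and $\bar v,\bar\nu$ for the values of $u,\nu$ at $\x$ and $\xb$, and abbreviate $P=P_\x(\xb)$, $U=U_\x(\xb)$. Then $\bar v=v+P+U$, and \eqref{eq:germ} gives
\begin{align*}
\langle\Gamma_{\xb}-\Gamma_\x,\psi\rangle
&=\big(g_0(\bar v)-g_0(v)-g_0'(v)P\big)+\big(g_1(\bar v)-g_1(v)\big)\\
&\quad+g_2(\bar v)\cdot(\bar\nu-\nu)+\big(g_2(\bar v)-g_2(v)\big)\cdot\nu .
\end{align*}
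We bound the four terms using \eqref{eq:g}. Inserting $g_0(v+P)$ shows that the first is $O(\lambda^{\alpha-2}(|U|+P^2))$. The second is $O(\lambda^{2\alpha-2}|\bar v-v|)$, and the third is $O(\lambda^{\alpha-1}|\bar\nu-\nu|)$. The fourth is at most a constant times
\[
\lambda^{\alpha-1}\min\{1,|U|+|P|\}\,|\nu|\le\lambda^{\alpha-1}\big(|U|^{1/2}+|P|\big)|\nu|\le\lambda^{\alpha-2}\big(|U|+P^2+\lambda^2|\nu|^2\big).
\]
Since $P^2\lesssim\lambda^{2\alpha}+\lambda^2|\nu|^2$ by \eqref{eq:P}, this proves \eqref{eq:coh}. By Lemma~\ref{lem:inc} and $\beta<2\alpha$,
\begin{equation}\label{eq:e}
\int_{D_\y}d\x\,\big(e(\x,\x+\y)+e(\x+\y,\x)\big)\lesssim\lambda^\beta\cN\qquad\text{for }\|\y\|\le2\lambda .
\end{equation}

\textbf{Step 4 \textnormal{(telescoping)}.}
Both $\pi_\lambda$ and $\pi_{\lambda/2}$ integrate to one in their first argument, so by \eqref{eq:fubini}
\[
\cR_{\lambda/2}-\cR_\lambda=\int_Qd\x\int_{\Qh}d\xb\,\big\langle\Gamma_{\xb}-\Gamma_\x,\ \pi_\lambda(\x,\cdot)\,\pi_{\lambda/2}(\xb,\cdot)\big\rangle .
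\]
The product $\pi_\lambda(\x,\cdot)\pi_{\lambda/2}(\xb,\cdot)$ vanishes unless $\|\xb-\x\|\le2\lambda$. It is $\lambda^{-d-2}$ times a bump of scale $\lambda$ at both points. Thus \eqref{eq:coh} and \eqref{eq:e} give $|\cR_{\lambda/2}-\cR_\lambda|\lesssim\lambda^{\alpha+\beta-2}\cN$, and the same holds at all smaller scales. Since $\Gamma_\x(\z)$ is jointly continuous, $\cR_\mu\to\cS(F)$ as $\mu\to0$. Summing the geometric series, which converges because $\alpha+\beta>2$, and adding Step~2 completes the proof.
\end{proof}

\section{Energy and large velocities}\label{sec:appl}

\subsection{The energy inequality}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
For $\delta>0$ let $g(v)=v(\delta^2+v^2)^{(p-2)/2}$ and $G(v)=\int_0^vg$. Then $0\le G\le|v|^p/p$ and $g'\ge(p-1)(\delta^2+v^2)^{(p-2)/2}$. Uniformly in $\delta$, we also have $|v|^j|g^{(j)}|\lesssim|v|^{p-1}$ for $j\le2$. Integrating \eqref{eq:kin} over $[0,T]$ with $F=(1+T-r)g(v)$ yields
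\[
\int_QG(u)+g'(u)a(u)|\nu|^2\le(1+T)\int_{\T^d}G(u_0)+|\cC(F)|+|\cS(F)| .
\]
The first two terms on the right are $O(1)$ by Assumption~\ref{ass:init} and \eqref{eq:ct}. The integrand of $\cS(F)$ is bounded independently of $\delta$, by a constant that may depend on the regularization, because $F'$ always comes with a factor $\sigma$. So $\cE<\infty$ by Fatou's lemma.

Finally, $\|F\|_\lambda\lesssim1$, and Proposition~\ref{prop:rec} gives $|\cS(F)|\lesssim\lambda^{\alpha-2}\cN^{1/2}+\lambda^{\alpha+\beta-2}\cN$. Let $\delta\to0$.
\end{proof}

\subsection{Kernels at one scale}

For a kernel $K(\z,v)$ that decays in $z$, we define $\cS(K),\cD(K),\cC(K)$ by integrating over $\Qh$ instead of $Q$. Put
\[
\cJ_\x(K)=\cS(K)-\big\langle\xi,(K\sigma)(\cdot,u(\x))\big\rangle .
\]

\begin{lemma}\label{lem:scale}
Let $\phi(\tau,x)$ be a Schwartz function on $\R^{1+d}$ that vanishes unless $\frac14\le\tau\le4$. Let $w\in C^2(\R)$ satisfy $|v|^j|w^{(j)}|\lesssim\1_{|v|\ge\rho}$ on $\Sigma$ for $j\le2$. For $\lambda\in\Lambda$ set
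\begin{equation}\label{eq:Klambda}
K^\lambda_\x(\z,v)=w(v)\,\lambda^{-d}\phi\Big(\frac{a(v)(t-r)}{\lambda^2},\frac{x-z}{\lambda}\Big).
\end{equation}
Then for every $\y$, with a constant depending also on $\phi$,
\[
\int_Qd\x\,|\cJ_\x(K^\lambda_{\x+\y})|\lesssim\rho^{-m\eps}\lambda^\alpha(\lambda+\|\y\|)^\alpha\cN .
\]
\end{lemma}

\begin{proof}
The operator $v\partial_v$ acts on $\phi$ as $(va'/a)\,\tau\partial_\tau$, and $\lambda^2\partial_r$ acts as $-a\partial_\tau$. So \eqref{eq:coeff} gives, for $v\in\Sigma$, $j\le2$ and $|k|\le2$,
\begin{equation}\label{eq:Kbound}
|v|^j\lambda^{|k|_{\mathfrak s}}|\partial_v^j\partial_\z^kK_\x^\lambda(\z,v)|\lesssim\1_{|v|\ge\rho}\,\1_{0<a(v)(t-r)\le4\lambda^2}\ \lambda^{-d}\Big(1+\frac{|x-z|}{\lambda}\Big)^{-d-1}.
\end{equation}
It suffices to bound $\int_Qd\x\,h(\x)\cJ_\x(K^\lambda_{\x+\y})$ for measurable $h$ on $Q$ with $|h|\le1$.

\textbf{Step 1 \textnormal{(duality)}.}
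Let $F=\int_{\Qh}d\x\,h(\x)K^\lambda_{\x+\y}$. This is a test function, and $\int_Qd\x\,h(\x)\cS(K^\lambda_{\x+\y})=\cS(F)$ by \eqref{eq:fubini}. The integral over $\x$ of the right side of \eqref{eq:Kbound} is at most a constant times
\[
\1_{|v|\ge\rho}\,\lambda^2/a(v)\lesssim\lambda^2\rho^{-m\eps}|v|^{-\kappa}.
\]
Thus $\|F\|_\lambda\lesssim\lambda^2\rho^{-m\eps}$. Since $\beta>\alpha$, Proposition~\ref{prop:rec} gives
\[
|\cS(F)-\cL_\lambda(F)|\lesssim\rho^{-m\eps}\lambda^{2\alpha}\cN .
\]

\textbf{Step 2 \textnormal{(freezing the velocity)}.}
Let $g_{\x,\xb}(v)=\langle\xi,\pi_\lambda(\xb,\cdot)(K^\lambda_{\x+\y}\sigma)(\cdot,v)\rangle$. By \eqref{eq:fubini} and $\int_{\Qh}d\xb\,\pi_\lambda(\xb,\z)=1$, what remains to be estimated is
\begin{equation}\label{eq:freeze}
\begin{aligned}
&\cL_\lambda(F)-\int_Qd\x\,h(\x)\big\langle\xi,(K^\lambda_{\x+\y}\sigma)(\cdot,u(\x))\big\rangle\\
&\qquad=\int_Qd\x\,h(\x)\int_{\Qh}d\xb\,\big(g_{\x,\xb}(u(\xb))-g_{\x,\xb}(u(\x))\big).
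\end{aligned}
\end{equation}
On $\Sigma$ we have $|\sigma/v|+|\sigma'|\lesssim|v|^{m+1}\lesssim a^2$, because $m<1$. Where the right side of \eqref{eq:Kbound} is not zero, $a\le\min\{1,4\lambda^2/(t-r)\}$. Consequently, uniformly in $v$,
\[
\lambda^{|k|_{\mathfrak s}}|\partial_\z^k(K^\lambda_\x\sigma)'(\z,v)|\lesssim H(\x-\z),\qquad
H(t,x)=\lambda^{-d}\Big(1+\frac{|t|}{\lambda^2}\Big)^{-2}\Big(1+\frac{|x|}{\lambda}\Big)^{-d-1}.
\]
The function $H$ changes by at most a constant factor over distances of order $\lambda$. So $\pi_\lambda(\xb,\cdot)(K^\lambda_{\x+\y}\sigma)'$ is $H(\x+\y-\xb)$ times a bump at $\xb$, and Lemma~\ref{lem:model} gives $\sup_v|g_{\x,\xb}'|\lesssim\lambda^{\alpha-2}H(\x+\y-\xb)$. By \eqref{eq:fubini} and \eqref{eq:uinc}, the modulus of \eqref{eq:freeze} is at most a constant times
\[
\lambda^{\alpha-2}\cN\int_{\R^{1+d}}d\z\,H(\z)\,\|\y-\z\|^\alpha\lesssim\lambda^\alpha(\lambda+\|\y\|)^\alpha\cN .\qedhere
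\]
\end{proof}

\subsection{Large velocity contributions}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
\textbf{Step 1 \textnormal{(mild formulation)}.}
Let $\Phi(\tau,x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}\1_{\tau>0}$ be the heat kernel, and put
\[
K_\x(\z,v)=\omega(v)\,\Phi\big(a(v)(t-r),x-z\big).
\]
For smooth periodic $h$, integrate \eqref{eq:kin} over $[0,t]$ with $F=\omega(v)e^{a(v)(t-r)\Delta}h$, which satisfies $(\partial_r+a(v)\Delta)F=0$. As $h$ is arbitrary, we find for $t>0$
\[
u^>(\x)=\int_{\R^d}dz\int_0^{u_0(z)}dv\,K_\x(0,z,v)+(\cS-\cD+\cC)(K_\x).
\]
Duhamel's formula for $Z$ reads $\omega(v)Z(\x,v)=\langle\xi,(K_\x\sigma)(\cdot,v)\rangle$. Both formulas may be differentiated once in $x$, since $u$ is bounded and $\inf a>0$.

Let $\Ty f(\x)=f(\x+\y)-f(\x)-y\cdot\nabla f(\x)$; on kernels, $\Ty$ acts in the variable $\x$. Since $\nabla u^>=\omega(u)\nabla u$, the definition of $\nu$ gives
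\[
U^>_\x(\x+\y)=\Ty u^>(\x)-\big[\omega(v)\Ty Z(\x,v)\big]_{v=u(\x)}.
\]
Hence for almost every $\x\in D_\y$
\begin{equation}\label{eq:mild}
U^>_\x(\x+\y)=\int_{\R^d}dz\int_0^{u_0(z)}dv\,\Ty K_\x(0,z,v)+(\cC-\cD)(\Ty K_\x)+\cJ_\x(\Ty K_\x).
\end{equation}

\textbf{Step 2 \textnormal{(initial condition, counterterms and dissipation)}.}
Let $G$ be $\Phi$ or $\tau\partial_\tau\Phi$. By scaling, $\|\partial^kG(\tau,\cdot)\|_{L^1(\R^d)}\lesssim\tau^{-|k|_{\mathfrak s}/2}$ for $\tau>0$. Let $G_b(t,x)=G(bt,x)$, and split $\Ty$ into a time increment and a spatial Taylor remainder. For $t\neq0$ this gives
\[
\int_{\R^d}dx\,|\Ty G_b(t,x)|\lesssim\min\Big\{1,\frac{|s|}{|t|}\Big\}+\min\Big\{\frac{|y|}{\sqrt{b|t|}},\frac{|y|^2}{b|t|}\Big\}\lesssim(1+b^{-1})\Big(\frac{\ell^2}{|t|}\Big)^\gamma .
\]
Now $|t|^{-\gamma}$ is integrable on $[-T,T]$, and $a\gtrsim\rho^m$ on the support of $\omega$. Moreover, $vK'$ is a combination of the two kernels $G_{a(v)}$ with bounded coefficients that depend only on $v$. Therefore
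\[
\int_{\Qh}d\x\,\big(|\Ty K_\x|+|v|\,|\Ty K'_\x|\big)(\z,v)\lesssim\ell^{2\gamma}\rho^{-m}\,\1_{|v|\ge\rho}\qquad\text{for all }\z\in\Qh,\ v\in\R .
\]
By \eqref{eq:fubini} and \eqref{eq:ct}, the terms in \eqref{eq:mild} other than $\cJ_\x$ have $L^1(D_\y)$-norm at most a constant times
\[
\ell^{2\gamma}\rho^{-m}\Big(\|u_0\|_{L^1}+1+\int_Q\1_{|u|\ge\rho}\frac{a(u)|\nu|^2}{|u|}\Big)\lesssim\ell^{2\gamma}\rho^{1-p-m}\cN .
\]

\textbf{Step 3 \textnormal{(singular part)}.}
Choose a smooth $\eta\ge0$ supported in $[\frac14,4]$ with $\sum_{n\in\mathbb Z}\eta(4^n\tau)=1$ for $\tau>0$. Define $K^\lambda$ by \eqref{eq:Klambda} with $w=\omega$ and $\phi=\eta(\tau)\Phi(\tau,x)$. Only $v\in\Sigma$ contributes to $\cJ_\x$. For such $v$ and $\x,\z\in\Qh$ we have $a(v)(t-r)\le T$. So $K=\sum_{\lambda\in\Lambda}K^\lambda$ there, and likewise for $K'$.

The kernels $\lambda\partial_{x_i}K^\lambda_\x$, $\lambda^2\partial_{x_i}\partial_{x_j}K_\x^\lambda$ and $\lambda^2\partial_tK^\lambda_\x$ are also of the form \eqref{eq:Klambda}, the last one with $w=a\omega$. For $\lambda\le\ell$ we apply Lemma~\ref{lem:scale} to each of the three terms of $\Ty K^\lambda_\x$. For $\lambda>\ell$ we apply it under the integral in
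\[
\Ty K^\lambda_\x=\int_0^1d\vartheta\,\Big(s\,\partial_tK^\lambda_{\x+(\vartheta s,y)}+(1-\vartheta)(y\cdot\nabla)^2K^\lambda_{\x+(0,\vartheta y)}\Big).
\]
Since $1<2\alpha<2$, the result is
\begin{align*}
\int_{D_\y}d\x\,|\cJ_\x(\Ty K_\x)|
&\lesssim\rho^{-m\eps}\cN\Big(\sum_{\lambda\le\ell}\big(\lambda^\alpha\ell^\alpha+\ell\lambda^{2\alpha-1}\big)+\sum_{\lambda>\ell}\ell^2\lambda^{2\alpha-2}\Big)\\
&\lesssim\ell^{2\alpha}\rho^{-m\eps}\cN .\qedhere
\end{align*}
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:mod}]
Let $0<\ell=\|\y\|\le1$. Choose $\rho=\ell^{\bar\beta}$ and $\gamma=\bar\beta(p+m)/2$, which lies in $(1/2,1)$ by \eqref{eq:p}. Then $\ell^{2\gamma}\rho^{1-p-m}=\ell^{\bar\beta}$, and $\ell^{2\alpha}\rho^{-m\eps}\le\ell^{\bar\beta}$ because $\bar\beta<\beta_*$. Propositions~\ref{prop:small} and~\ref{prop:large} thus give
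\[
\int_{D_\y}d\x\,|U_\x(\x+\y)|\lesssim\ell^{\bar\beta}\cN .
\]
For arbitrary $\y$, \eqref{eq:P} and \eqref{eq:L1} bound the same integral by a constant times $(1+\|\y\|)(1+\cE)$. Using the first bound for $\|\y\|\le\ell_0\le1$ and the second for $\|\y\|>\ell_0$, we get
\[
[U]\lesssim\ell_0^{\bar\beta-\beta}\cN+\ell_0^{-\beta}(1+\cE).
\]
Since $\cN$ is finite, fixing $\ell_0$ small enough yields $\cN\lesssim1+\cE$. By Proposition~\ref{prop:energy},
\[
\cN\lesssim\lambda^{\alpha-2}\cN^{1/2}+\lambda^{\alpha+\beta-2}\cN\qquad\text{for all }\lambda\in\Lambda .
\]
Fixing $\lambda$ small enough gives $\cN\lesssim\cN^{1/2}$, that is, $\cN\lesssim1$. The bound on $[U]$ is Theorem~\ref{thm:mod}, and \eqref{eq:uinc} is then Theorem~\ref{thm:reg}.
\end{proof}

\appendix
\section{Testing the model with bumps}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
We may assume $v\in\Sigma$, so that $|v|\lesssim1$ and $a\gtrsim|v|^m$. Let $b=L^2a(v)$ be the original diffusivity. We have $|\partial_vb|\lesssim b/|v|$, and a $b$-derivative in \eqref{eq:model} costs a factor $b^{-1}$. Together with \eqref{eq:coeff}, this shows that a $v$-derivative costs a factor $|v|^{-1}$ in each estimate below. So we display only $j=0$.

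Original distances are at most $L$ times the new ones, and $L^\alpha b^{-1-\eps}\le a^{-1-\eps}$. Hence
\[
|Z(\z,v)-Z(\x,v)|\lesssim|v|^{m+2}a^{-1-\eps}\|\z-\x\|^\alpha .
\]
Since $|v|^{m+2}a^{-1-\eps}\lesssim|v|$, this gives the first bound. Since $|v|^{m+2}a^{-\eps}\lesssim|v|^{2+\kappa}$, it also gives the last, by $\langle\nabla Z,\psi\rangle=-\langle Z-Z(\x,v),\nabla\psi\rangle$.

For the other three bounds we return to the original variables. There $\psi$ becomes $L^{-d}\psi(r,z/L)$, which is supported in $I\times B_{L\lambda}(Lx)$. Take a parabolic Whitney partition of unity of the interior of $I\times\R^d$. Its members are adapted to balls inside this slab, with centres $\x_i$ and dyadic radii $\mu<1$ comparable to the parabolic distance to the boundary. In particular $\mu\lesssim\lambda$. At each scale $\mu$, only $O((L\lambda/\mu)^d)$ balls meet the support of the bump. Each resulting piece is $O(L^{-d}(\mu/\lambda)^{d+2})$ times some $\varphi_{\x_i}^\mu$ with $\varphi\in\mathcal B$. So the pieces of scale $\mu$ have total weight $O((\mu/\lambda)^2)$.

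By \eqref{eq:model}, testing $\xi$, $Y_{\x_i}$ and $W$ with $\varphi_{\x_i}^\mu$ gives at most a constant times, respectively,
\[
\mu^{\alpha-2},\qquad|v|^{m+2}b^{-1-\eps}\mu^{2\alpha-2}\lesssim|v|\,\mu^{2\alpha-2},\qquad
|v|^{2m+4}b^{-1-2\eps}\mu^{2\alpha-2}\lesssim|v|^{2+\kappa}\mu^{2\alpha-2}.
\]
The difference $Y_\x-Y_{\x_i}=(Z(\x_i,v)-Z(\x,v))\xi$ adds $O(|v|\lambda^\alpha\mu^{\alpha-2})$, by the first bound of the lemma. We conclude with $\sum_{\mu\lesssim\lambda}(\mu/\lambda)^2\mu^\theta\lesssim\lambda^\theta$, valid for every $\theta>-2$.
\end{proof}

\end{document}
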